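\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Curved Casimir Operators via Constant Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v Cap and Sou\v cek showed that the Casimir operator of a parabolically
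induced representation extends to all parabolic geometries, that the extension
has order at most one, and that it is an explicit scalar on irreducible
bundles. We give a short proof of this theorem. The curved Casimir operators of
all natural bundles are restrictions of one scalar operator on the Cartan
bundle, and both the order and the eigenvalue can be read off by writing that
operator in a root basis. We also recover the applications to splitting
operators, tractor bundle valued forms and the BGG resolution.
\end{abstract}

\keywords{parabolic geometry; Cartan connection; Casimir operator; invariant
differential operator; BGG resolution}
\subjclass[2020]{22E46, 53C15, 58J70}

\maketitle

\section{Introduction}\label{s1}

Consider a parabolic subgroup $P$ of a semisimple Lie group $G$. A
representation $W$ of $P$ determines a homogeneous vector bundle over $G/P$,
and the Casimir element of the Lie algebra $\fg$ of $G$ acts on its sections.
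The same representation determines a vector bundle $WM$ over each manifold $M$
carrying a parabolic geometry of type $(G,P)$. In the presence of curvature,
however, there is no action of $\fg$ from which a Casimir operator could be
formed.

\v Cap and Sou\v cek \cite{CS07} discovered that such an operator exists
nevertheless. Their main result (Sections 2.4 and 3.4 of \cite{CS07}) says that
the Casimir operator extends to a natural operator $\cC$ on sections of $WM$,
that $\cC$ has order at most one, and that $\cC$ is multiplication by
$\|\nu+\rho\|^2-\|\rho\|^2$ if $W$ is irreducible of lowest weight $-\nu$.
Polynomials in $\cC$ then produce splitting operators and many other invariant
operators, see \cite{CS07,CGS}.

The proof in \cite{CS07} takes place on $M$. The operator is defined as a trace
of the square of the fundamental derivative of \cite{CG}. One constructs
adapted local frames of the adjoint tractor bundle, expands the trace in such a
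frame, and eliminates the derivatives of the frame. The irreducible case is then
settled by Schur's lemma and a further computation with roots. The treatment of
a relative version in \cite[Section~2.3]{CS17} follows the same route, and
supplies a condition on adapted frames which had been left implicit. Kroeske
\cite[Lemmas 15 and 16]{Kroeske} extended the statement on irreducible bundles
to higher Casimir elements. He first shows that the operators act by constants,
and then identifies the constants using jet modules and central characters.

The purpose of this article is to prove the theorem of \v Cap and Sou\v cek, in
full generality, by one short computation on the Cartan bundle. There the
Cartan connection turns a basis of $\fg$ into a global frame, so the Casimir
element defines a scalar differential operator. We write it in a root basis and
move the positive root vectors to the right. These give vertical vector fields,
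so no curvature terms arise. The resulting formula \eqref{key} is visibly of
first order, and pairing it with a highest weight vector of $W^*$ gives the
eigenvalue. We need no tractor calculus, adapted frames, grading of $\fg$ or jet
modules, and no separate argument that $\cC$ is a scalar. The whole proof
consists of Proposition~\ref{p1}, formula \eqref{key} and Theorem~\ref{t1}.

The ingredients are familiar. Differentiating along all constant vector fields
is the form of the fundamental derivative used by Calderbank and Diemer
\cite{CD}. The fact that commutation relations with $\fp$ survive on curved
geometries underlies the semiholonomic Verma modules of \cite{Baston,ES}. The
reordering is the classical way to evaluate the Casimir element on a highest
weight vector, see \cite[Proposition~5.28]{Knapp}. Our point is that it can be
applied directly to the vector fields.

The remainder of the article treats the applications given in \cite{CS07}, and
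is not used in the proof of the main theorem. In particular, we express $\cC$ on
tractor bundle valued forms by the Laplacian of the BGG machinery. This relation
was obtained from Kostant's formula for his Laplacian in \cite{CS07}, up to a
tensorial term in the curved case, and it was completed in
\cite[Section~4]{CS17}. We deduce it from the fact that on $G/P$ all forms are
generated from parallel sections by multiplication by functions and exterior
differentiation. Kostant's results enter only in the last subsection.

\section{The Casimir operator on the Cartan bundle}\label{s2}

\subsection{Parabolic geometries and constant vector fields}\label{s2.1}

The groups $G$ and $P$ need not be connected, and representations of them are
finite dimensional, real or complex. We work with real groups and smooth maps.
For holomorphic geometries the same arguments apply to local holomorphic
sections, with the complexifications omitted.

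A \emph{parabolic geometry} of type $(G,P)$ is a principal $P$-bundle
$p:\cG\to M$, with right action $r^h$, together with a Cartan connection
$\om\in\Om^1(\cG,\fg)$. This means that $\om$ trivializes $T\cG$, that
$(r^h)^*\om=\Ad(h^{-1})\circ\om$ for $h\in P$, and that $\om$ maps the
fundamental vector field of $A\in\fp$ to $A$. We do not assume regularity or
normality.

For $X\in\fg$ let $\wt X:=\om^{-1}(X)$ be the corresponding \emph{constant
vector field}. In terms of functions $f$ on $\cG$, equivariance of $\om$ reads
\begin{equation}\label{equi}
(\wt Xf)\circ r^h=\wt{\Ad(h)X}\,(f\circ r^h).
\end{equation}
Putting $h=\exp(tA)$ and differentiating at $t=0$, we get
\begin{equation}\label{comm}
[\wt A,\wt X]=\wt{[A,X]}\qquad\text{for } A\in\fp,\ X\in\fg .
\end{equation}

For a representation $W$ of $P$, we identify sections of the \emph{natural
bundle} $WM=\cG\times_PW$ with functions $\si:\cG\to W$ such that
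$\si\circ r^h=h^{-1}\cdot\si$ for all $h\in P$. A dot always denotes the action
on the values of a function. Differentiating this condition gives
$\wt A\si=-A\cdot\si$. Since vector fields commute with fixed linear maps
applied to the values, we have
\begin{equation}\label{vert}
\wt A\si=-A\cdot\si,\qquad \wt X\wt A\si=-A\cdot\wt X\si
\qquad\text{for } A\in\fp,\ X\in\fg,\ \si\in\Ga(WM).
\end{equation}

\subsection{The curved Casimir operator}\label{s2.2}

Let $\{\xi_\ell\}$ and $\{\xi^\ell\}$ be bases of $\fg$ which are dual for the
Killing form $B$. The tensor $\sum_\ell\xi_\ell\otimes\xi^\ell$ is the inverse
of $B$, so it is symmetric, $\Ad(G)$-invariant, and independent of the bases.

\begin{definition}
The \emph{curved Casimir operator} is the operator
$\cC:=\sum_\ell\wt{\xi_\ell}\,\wt{\xi^\ell}$, acting on functions on $\cG$ with
values in any finite dimensional vector space.
\end{definition}

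On sections of $WM$ this is the operator of \cite{CS07}. Indeed, the
fundamental derivative $D\si$ is the function $\cG\to\fg^*\otimes W$ given by
$(D\si)(X)=\wt X\si$. Thus $(D^2\si)(X,Y)=\wt X\wt Y\si$, and the trace of
$D^2\si$ with respect to $B$ is $\cC\si$.

\begin{proposition}\label{p1}
{\rm(1)} For each representation $W$ of $P$, the operator $\cC$ restricts to a
natural operator $\Ga(WM)\to\Ga(WM)$. These operators commute with the bundle
maps induced by $P$-equivariant linear maps, in particular with inclusions of
natural subbundles and projections to natural quotients.

{\rm(2)} On the homogeneous model $G\to G/P$, the operator $\cC$ is the Casimir
operator of the induced representation $\Ga(G\times_PW)$.
\end{proposition}

\begin{proof}
(1) By \eqref{equi} and invariance of $\sum_\ell\xi_\ell\otimes\xi^\ell$, the
operator $\cC$ commutes with composition with $r^h$. It also commutes with
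linear maps applied to the values. Hence it preserves equivariant functions and
commutes with the bundle maps in question. A morphism of parabolic geometries
preserves the constant vector fields, and therefore $\cC$.

(2) Here $\om$ is the Maurer--Cartan form, $\wt X$ is the left invariant vector
field generated by $X$, and the induced representation is
$(\tau(g_1)\si)(g)=\si(g_1^{-1}g)$. Fix $g\in G$ and write $X'=\Ad(g^{-1})X$.
With derivatives taken at $s=t=0$,
\[
(\tau(Y)\tau(X)\si)(g)=\partial_s\partial_t\,\si(e^{-sX}e^{-tY}g)
=\partial_s\partial_t\,\si(ge^{-sX'}e^{-tY'})=(\wt{X'}\,\wt{Y'}\si)(g).
\]
Now sum over a pair of dual bases. Their images under $\Ad(g^{-1})$ are again
dual bases, so the right hand side becomes $(\cC\si)(g)$.
\end{proof}

\section{Order and eigenvalues of the curved Casimir operators}\label{s3}

\subsection{A formula in a root basis}\label{s3.1}

Since $\fp$ is parabolic, $\fp_{\mathbb C}$ contains a Borel subalgebra
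$\mathfrak b=\fh\oplus\bigoplus_{\al>0}\fg_\al$ of $\fg_{\mathbb C}$. Choose a
$B$-orthonormal basis $\{H_j\}$ of $\fh$ and, for each positive root $\al$,
elements $E_\al\in\fg_\al$ and $F_\al\in\fg_{-\al}$ with $B(E_\al,F_\al)=1$. Then
$H_\al:=[E_\al,F_\al]$ is the element of $\fh$ dual to $\al$. We write
$\langle\ ,\ \rangle$ for the complex bilinear form on $\fh^*$ induced by $B$,
and put $\|\nu\|^2=\langle\nu,\nu\rangle$ and $\rho=\frac12\sum_{\al>0}\al$.

Let $W$ be complex, so that \eqref{comm} and \eqref{vert} extend to
$\fp_{\mathbb C}$ and $\fg_{\mathbb C}$ by linearity. The bases
$\{H_j,E_\al,F_\al\}$ and $\{H_j,F_\al,E_\al\}$ are dual, and
$E_\al\in\fp_{\mathbb C}$, so \eqref{comm} gives
\[
\cC=\sum_j\wt H_j\wt H_j+\sum_{\al>0}\big(\wt E_\al\wt F_\al+\wt F_\al\wt E_\al\big)
=\sum_j\wt H_j\wt H_j+\sum_{\al>0}\big(\wt H_\al+2\wt F_\al\wt E_\al\big).
\]
In the last expression, every term ends with an element of $\fp_{\mathbb C}$.
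By \eqref{vert}, each $\si\in\Ga(WM)$ therefore satisfies
\begin{equation}\label{key}
\cC\si=\sum_jH_j\cdot H_j\cdot\si-\sum_{\al>0}H_\al\cdot\si
-2\sum_{\al>0}E_\al\cdot\wt F_\al\si .
\end{equation}
For real $W$, this holds after including $W$ into $W_{\mathbb C}$.

\subsection{The main theorem}\label{s3.2}

To say that a complex irreducible representation $W$ of $P$ has \emph{lowest
weight} $-\nu$ means that $W^*$ contains a highest weight vector of weight
$\nu$. This is a functional $\la\neq0$ such that
\begin{equation}\label{hw}
\la(H\cdot w)=-\nu(H)\la(w),\qquad \la(E_\al\cdot w)=0
\qquad\text{for } w\in W,\ H\in\fh,\ \al>0 .
\end{equation}
Such a functional exists by Lie's theorem applied to $\mathfrak b$. (As the
nilradical of $\fp$ acts trivially on $W$, this is the usual notion of lowest
weight for the Levi factor.) A real irreducible representation either admits an
invariant complex structure, in which case we regard it as complex, or it has an
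irreducible complexification, in which case we use the weights of the latter.

\begin{theorem}[\v Cap--Sou\v cek]\label{t1}
Let $(p:\cG\to M,\om)$ be any parabolic geometry of type $(G,P)$ and let $W$ be
a representation of $P$.

{\rm(1)} The differential operator $\cC:\Ga(WM)\to\Ga(WM)$ has order at most
one.

{\rm(2)} If $W$ is irreducible of lowest weight $-\nu$, then $\cC$ acts on
$\Ga(WM)$ as multiplication by
\[
c(\nu):=\langle\nu,\nu\rangle+2\langle\nu,\rho\rangle=\|\nu+\rho\|^2-\|\rho\|^2 .
\]
\end{theorem}

\begin{proof}
(1) The right hand side of \eqref{key} at $u\in\cG$ depends only on the one-jet
of the section $\si$ at $p(u)$.

(2) By the above conventions we may assume that $W$ is complex. Apply $\la$ to
\eqref{key}. By \eqref{hw} the last sum is annihilated, and we get
\[
\la(\cC\si)=\Big(\sum_j\nu(H_j)^2+\sum_{\al>0}\nu(H_\al)\Big)\la(\si)
=c(\nu)\la(\si)
\]
on all of $\cG$. So the values of $\cC\si-c(\nu)\si$ lie in $\ker(\la)\neq W$.
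Since this function is equivariant, its values span a $P$-invariant subspace of
$W$, which is zero by irreducibility.
\end{proof}

\subsection{Splitting operators}\label{s3.3}

For completeness we include the first application from
\cite[Section~3.5]{CS07}, with a condensed form of the argument given there.
Let $W=W^0\supset\dots\supset W^{N+1}=\{0\}$ be a $P$-invariant filtration with
completely reducible quotients $W^j/W^{j+1}$. Let $q_j$ be the monic polynomial
with simple roots whose roots are the scalars attached by Theorem~\ref{t1} to the
irreducible components of $W^j/W^{j+1}$. If $W$ is real and some of these scalars
are not, we first complexify $W$.

\begin{theorem}[\v Cap--Sou\v cek]\label{t2}
Let $W'\subset W^i/W^{i+1}$ be an irreducible component with Casimir eigenvalue
$\mu$, let $\pi:W^i\to W^i/W^{i+1}$ be the projection, and put
$q=q_{i+1}\cdots q_N$. Then $q(\cC)$ induces a natural differential operator
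$L:\Ga(W'M)\to\Ga(W^iM)$ with $\pi\circ L=q(\mu)\id$. In particular, if
$q(\mu)\neq0$, then $q(\mu)^{-1}L$ is a splitting operator.
\end{theorem}

\begin{proof}
By Proposition~\ref{p1} and Theorem~\ref{t1}, $q_j(\cC)$ maps $\Ga(W^jM)$ to
$\Ga(W^{j+1}M)$. Hence $q(\cC)$ annihilates $\Ga(W^{i+1}M)$, and
$L\si:=q(\cC)\hat\si$ does not depend on the choice of a lift
$\hat\si\in\Ga(W^iM)$ of $\si$. Finally, $\pi L\si=q(\cC)\si=q(\mu)\si$.
\end{proof}

\section{Tractor bundle valued forms and the BGG resolution}\label{s4}

\subsection{Operators on forms}\label{s4.1}

Let $V$ be a representation of $G$ on which the Casimir element acts by a scalar
$c_0$, for example an irreducible one. We recall the standard operations on
forms with values in the \emph{tractor bundle} $VM$, see \cite{CD,CSS}. The
Killing form identifies $(\fg/\fp)^*$ with the nilradical $\fp_+$ of $\fp$. So
$\Om^k(M,VM)$ is the space of sections of the natural bundle induced by
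$\La^k\fp_+\otimes V$. We view elements of this module as alternating maps
$\fg^k\to V$ which vanish if one argument lies in $\fp$.

The \emph{Kostant codifferential} is the $P$-equivariant map
\begin{align*}
\partial^*(Z_1\wedge\dots\wedge Z_k\otimes v)
={}&\sum_i(-1)^iZ_1\wedge\cdots\widehat{Z_i}\cdots\wedge Z_k\otimes Z_i\cdot v\\
&+\sum_{i<j}(-1)^{i+j}[Z_i,Z_j]\wedge Z_1\wedge\cdots\widehat{Z_i}\cdots
\widehat{Z_j}\cdots\wedge Z_k\otimes v,
\end{align*}
where hats denote omission. It is the differential which computes the Lie
algebra homology $H_*(\fp_+,V)$. Separating the terms with $i=1$, one obtains
Cartan's identity
\begin{equation}\label{cartan}
\partial^*(Z\wedge\ph)+Z\wedge\partial^*\ph=-Z\cdot\ph\qquad\text{for }Z\in\fp_+ .
\end{equation}

Let $\kappa(X,Y)=[X,Y]-\om([\wt X,\wt Y])$ be the curvature function. It is
equivariant, and it vanishes for $X\in\fp$ by \eqref{comm}. On forms lifted to
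$\cG$, the covariant exterior derivative $d^\nabla$ of the tractor connection is
$d+\om\wedge{}$. Evaluation on constant vector fields gives
$d^\nabla=d^V+\iota_\kappa$, where
\begin{align}
(d^V\ph)(X_0,\dots,X_k)={}&\sum_i(-1)^i(\wt X_i+X_i\,\cdot\,)\,
\ph(\dots,\widehat{X_i},\dots)\notag\\
&+\sum_{i<j}(-1)^{i+j}\ph([X_i,X_j],\dots,\widehat{X_i},\dots,\widehat{X_j},\dots),
\label{dV}\\
(\iota_\kappa\ph)(X_0,\dots,X_k)={}&-\sum_{i<j}(-1)^{i+j}
\ph(\kappa(X_i,X_j),\dots,\widehat{X_i},\dots,\widehat{X_j},\dots).\notag
\end{align}
Here $\iota_\kappa$ is a bundle map which depends only on the torsion, that is,
on $\kappa$ modulo $\fp$. Thus $d^V$ also maps $\Om^k(M,VM)$ to
$\Om^{k+1}(M,VM)$. It is the twisted exterior derivative of \cite{CSS}.

On the homogeneous model we have $\kappa=0$. The sections
$\si_v(g)=g^{-1}\cdot v$ for $v\in V$ are parallel and trivialize the tractor
bundle, and in this trivialization $d^V$ is the de Rham differential on
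$V$-valued forms.

\subsection{The curved Casimir as a Laplacian}\label{s4.2}

\begin{proposition}[cf.\ \cite{CS07,CS17}]\label{p2}
For every parabolic geometry of type $(G,P)$ and every $k$, we have
\[
\cC=c_0+2(\partial^*d^V+d^V\partial^*)\qquad\text{on }\Om^k(M,VM).
\]
\end{proposition}

\begin{proof}
Put $T:=\cC-c_0-2(\partial^*d^V+d^V\partial^*)$. A function $a\in C^\infty(M)$ is
annihilated by $\wt H_j$ and $\wt E_\al$, so $da$ is the $\fp_+$-valued function
$\sum_{\al>0}(\wt F_\al a)E_\al$. Hence \eqref{key} gives
$\cC(a\ph)=a\,\cC\ph-2\,da\cdot\ph$. By \eqref{cartan} and
$d^V(a\ph)=da\wedge\ph+a\,d^V\ph$, the operator
$2(\partial^*d^V+d^V\partial^*)$ obeys the same rule. Thus $T$ commutes with
multiplication by functions.

Consider first the homogeneous model. The $G$-equivariant differential operator
$d^V$ commutes with the Casimir operator, and $(d^V)^2=0$, so $T$ commutes with
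$d^V$. Moreover $T\si_v=0$, because $v\mapsto\si_v$ is $G$-equivariant and
$d^V\si_v=0=\partial^*\si_v$. Therefore $T$ annihilates all forms
\[
d^V\big(a_1\,d^V(a_2\cdots d^V(a_k\si_v)\cdots)\big)
=da_1\wedge\dots\wedge da_k\otimes\si_v .
\]
These span each fiber and $T$ is tensorial, so $T=0$ on $G/P$.

Now take any geometry, a form $\ph$ and a point $u\in\cG$. Formulae \eqref{key}
and \eqref{dV} express $(T\ph)(u)$ through $w=\ph(u)$ and the linear map
$\psi(X)=(\wt X\ph)(u)$, in a way which is the same for all geometries. Define a
local form on $G/P$ by $\ph'(e^Xh)=h^{-1}\cdot(w+\psi(X))$, where $h\in P$ and
$X$ is near zero in a linear complement to $\fp$ in $\fg$. Then $\ph'(e)=w$ and
$(\wt X\ph')(e)=\psi(X)$ for $X$ in the complement. By \eqref{vert} the latter
also holds for $X\in\fp$. Hence $(T\ph)(u)=(T\ph')(e)=0$.
\end{proof}

For $k=0$ the proposition says that $\cC=c_0+2\partial^*\nabla$. In general, the
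operator $\square^R=\partial^*d^\nabla+d^\nabla\partial^*$ considered in
\cite[Section~4.3]{CS07} satisfies
\[
2\square^R-\cC+c_0=2(\partial^*\iota_\kappa+\iota_\kappa\partial^*).
\]
The right hand side is tensorial. It vanishes for torsion free geometries, in
particular for locally flat ones. If the geometry is regular, which means that
$\kappa$ has positive homogeneity, it raises the degree in the natural
filtration.

\subsection{The BGG resolution as an eigenspace}\label{s4.3}

We finally use the following result of Kostant \cite{Kostant}, which combines
his Hodge decomposition with his formula for the Laplacian, see also
\cite[Section~3.3]{book}. After complexification, $\La^k\fp_+\otimes V$ is
completely reducible under the Levi factor of $\fp$, and the components whose
lowest weight $-\nu$ satisfies $c(\nu)=c_0$ add up to a complement of
$\im(\partial^*)$ in $\ker(\partial^*)$. Below, $\ker(\partial^*)$ and
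$\im(\partial^*)$ also denote the corresponding natural bundles.

\begin{corollary}[{\cite[Section~4.4]{CS07}}]\label{c1}
Let $\mathcal E^k$ be the $c_0$-eigenspace of $\cC$ on $\Om^k(G/P,G\times_PV)$.
Then $\mathcal E^k$ lies in $\Ga(\ker(\partial^*))$ and projects isomorphically
onto $\Ga(G\times_PH_k(\fp_+,V))$. The inclusion of $(\mathcal E^*,d^V)$ into the
twisted de Rham complex is a homotopy equivalence, and the corresponding complex
of sheaves resolves the constant sheaf $V$.
\end{corollary}

\begin{proof}
Choose a composition series of the $P$-module
$\im(\partial^*)\subset\La^*\fp_+\otimes V$, complexified if necessary. The
Casimir eigenvalues $\mu_1,\dots,\mu_m$ of its factors are real, since the
weights are integral, and they differ from $c_0$ by Kostant's result. Put
$q(t)=\prod_i(t-\mu_i)/(c_0-\mu_i)$ and $\Pi=q(\cC)$. As in Theorem~\ref{t2},
$\Pi$ annihilates $\Ga(\im(\partial^*))$.

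Since $\cC$ commutes with $\partial^*$ and $d^V$, we get
$\partial^*\Pi=\Pi\partial^*=0$, and then
$(\cC-c_0)\Pi=2(\partial^*\Pi d^V+d^V\partial^*\Pi)=0$ by Proposition~\ref{p2}.
As $q(c_0)=1$, the chain map $\Pi$ is a projection onto $\mathcal E^*$, and
$\mathcal E^*\subset\Ga(\ker(\partial^*))$. Write $1-q(t)=(t-c_0)r(t)$ and put
$K=2\partial^*r(\cC)$. Then
\[
\id-\Pi=d^VK+Kd^V .
\]
This gives the homotopy equivalence. Since $\Pi$ and $K$ are differential
operators, the claim on sheaves follows from the Poincar\'e lemma. If
$\partial^*\ph=0$, then $K\ph=0$, so $\ph-\Pi\ph=Kd^V\ph$ is a section of
$\im(\partial^*)$. Thus the projection from $\mathcal E^k$ to sections of the
homology bundle is surjective. It is injective because $\Pi$ fixes
$\mathcal E^k$ and annihilates $\Ga(\im(\partial^*))$.
\end{proof}

By \eqref{cartan}, $\fp_+$ acts trivially on $H_k(\fp_+,V)$. This module is
therefore completely reducible, and each $\mathcal E^k$ is a finite direct sum of
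smooth principal series representations.

\end{document}
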